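# Adaptive confidence intervals for monotone quasi-concave regression functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pointwise inference is studied for a function of $d$ variables that is only known to be nondecreasing and quasi-concave. We construct a confidence interval with guaranteed coverage over this whole class. Its expected length is within a constant factor of the smallest possible at every concave function in the class, and at every doubling transform of one. At smooth functions with curved level sets the optimal length is of order $n^{-2/(d+5)}$, whereas monotonicity alone gives $n^{-1/(d+2)}$. We also determine the cost of adapting to every bounded function in the class. For $d\ge2$, an estimator can attain the local modulus of continuity at every such function when the noise level is multiplied by a factor of order $\sqrt{\log n}$, and no smaller order suffices. Confidence intervals must exceed this modulus by the factor $n^{(d-1)/(2d)}$, up to logarithms, and this factor is attained.

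## 1. Introduction

The standard axioms for a production or utility function say that it increases in each argument and that its upper level sets are convex. The second property, quasi-concavity, is much weaker than concavity. It allows increasing returns, plateaus and jumps, and it survives any increasing transformation of the response. The question considered here is how accurately the value of such a function can be inferred when nothing else is assumed.

Let $\Omega=[-1,1]^d$ and suppose that we observe
$$
dY(x)=f(x)\,dx+n^{-1/2}\,dW(x),\qquad x\in\Omega, \tag{1}
$$
where $W$ is Gaussian white noise. The function $f$ belongs to the class $\mathcal Q$ of real functions on $\Omega$ that are nondecreasing in each coordinate and have convex sets $\{f\ge t\}$. The target is $f(0)$. A confidence interval is called honest over a class if it has the prescribed coverage at every function in the class.

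Over smoothness classes, the length of an honest interval cannot adapt to the unknown function; see Low (1997) and Cai and Low (2004). Shape constraints change this. Dümbgen (2003) obtained adaptive bands for monotone and for convex functions of one variable. For the same two classes, Cai, Low and Xia (2013) gave intervals that are optimal up to a constant at each function. In several variables, Deng, Han and Zhang (2021) and Kwon and Kwon (2020) studied intervals under monotonicity. Datta, Mukherjee and Sen (2024) constructed honest bands under monotonicity and under convexity. At smooth functions their widths are $n^{-1/(d+2)}$ and $n^{-2/(d+4)}$ respectively, up to logarithms.

Much less is known under quasi-concavity. Mukherjee, Patra, Johnson and Morita (2024) characterized the least squares estimator and bounded its global risk. Chen et al. (2021) showed how to impose the constraint on a given band, whose coverage has to be secured by other assumptions. We know of no earlier result on the optimal pointwise rate over $\mathcal Q$, or on the length of honest intervals. One difficulty is that $\mathcal Q$ is not convex when $d\ge2$, so the theory of linear procedures over convex classes does not apply.

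Our first result is an interval that is honest over $\mathcal Q$ and optimal up to a constant at each function in a large subclass. The subclass consists of the concave functions in $\mathcal Q$ and their doubling transforms. It includes all positive homogeneous production functions satisfying the two axioms, and no smoothness is required. The optimal length is given by the volumes of certain convex sets attached to $f$, and no logarithmic factor is lost.

We then ask whether adaptation extends to every function in $\mathcal Q$ with values in $[0,1]$. Here estimation and inference have different answers. Relative to the local modulus of continuity, estimation costs exactly a factor of order $\sqrt{\log n}$ in the noise level. Confidence intervals cost a factor $n^{(d-1)/(2d)}$ in length, up to logarithms. Thus the optimality at each function that holds for $d=1$ fails in every higher dimension.

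Section 2 gives the benchmark and evaluates it in examples. Section 3 constructs the interval, and Section 4 treats adaptation over the whole class. Section 5 discusses minimax consequences and the scope of the results. All proofs are in Section 6.

We write $|S|$ for the volume of a set or the length of an interval, $\|\cdot\|_2$ for the norm of $L_2(\Omega)$, $\bar f(S)$ for the average of $f$ over $S$, and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are coordinatewise, and $z_\alpha$ is the upper $\alpha$ quantile of $N(0,1)$. Unless stated otherwise, positive constants $c,C$ depend only on $d$ and, where it appears, on the parameter $\kappa$ defined below.

## 2. Benchmark and lower bound

### 2.1. The benchmark

For a class $\mathcal F$, let $\mathcal I_\alpha(\mathcal F)$ be the set of possibly randomized intervals that cover $f(0)$ with probability at least $1-\alpha$ for every $f\in\mathcal F$. Following Cai, Low and Xia (2013) and Cai and Low (2015), define the minimum expected length and the local modulus by
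$$
L^*_\alpha(f,\mathcal F)=\inf_{\mathrm{CI}\in\mathcal I_\alpha(\mathcal F)}E_f|\mathrm{CI}|,\qquad
\omega(\delta,f,\mathcal F)=\sup\{|g(0)-f(0)|:g\in\mathcal F,\ \|g-f\|_2\le\delta\}.
$$
Theorem 1 of Cai, Low and Xia (2013) bounds the first quantity from below by the second for convex $\mathcal F$. The usual two-point argument, as in Low (1997), gives a version without convexity.

**Lemma 1.** *For any class $\mathcal F$, any $f\in\mathcal F$ and $0<\alpha<1/2$,*
$$
L^*_\alpha(f,\mathcal F)\ge(\tfrac12-\alpha)\,\omega(z_\alpha/\sqrt n,f,\mathcal F).
$$

To evaluate the modulus we use the sets
$$
M_f(a)=\{x\in\Omega: f(x)\ge f(0)-a,\ f(-x)\ge f(0)-a\}.
$$
In convex geometry, $M_f(a)$ is known as the Macbeath region of $\{f\ge f(0)-a\}$ at the origin. Put
$$
\rho(\delta,f)=\inf\{a>0:a^2|M_f(a)|\ge\delta^2\}.
$$
Since $|M_f(a)|$ is nondecreasing in $a$ and at most $2^d$,
$$
\rho(\delta,f)\ge2^{-d/2}\delta,\qquad \rho(\lambda\delta,f)\le\lambda\rho(\delta,f)\quad(\lambda\ge1). \tag{2}
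$$

Let $\kappa\ge1$. Call a continuous, strictly increasing $\varphi:\mathbb R\to\mathbb R$ *$\kappa$-doubling* if
$$
\kappa^{-1}\le\frac{\varphi(t+h)-\varphi(t)}{\varphi(t)-\varphi(t-h)}\le\kappa\qquad\text{for all }t\in\mathbb R,\ h>0.
$$
This is the quasisymmetry condition of Beurling and Ahlfors (1956). It holds for increasing bi-Lipschitz functions and for $\operatorname{sign}(t)|t|^r$, $r>0$. Write $\varphi[I]$ for the increment of $\varphi$ over an interval $I$. We need one standard consequence.

**Lemma 2.** *There is $q=q(\kappa)\ge1$ such that, for all bounded intervals $I\subset J$ of positive length,*
$$
c\,(|I|/|J|)^{q}\le\varphi[I]/\varphi[J]\le C\,(|I|/|J|)^{1/q}.
$$

Let $\mathcal Q_\kappa\subset\mathcal Q$ consist of the functions $\varphi\circ u$, where $u:\Omega\to\mathbb R$ is concave and nondecreasing and $\varphi$ is $\kappa$-doubling. Thus $\mathcal Q_1$ is the class of concave nondecreasing functions.

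**Theorem 1.** *For every $f\in\mathcal Q_\kappa$ and $\delta>0$, $\omega(\delta,f,\mathcal Q)\ge c\rho(\delta,f)$. Consequently, for $0<\alpha\le0.2$,*
$$
L^*_\alpha(f,\mathcal Q)\ge c\,\rho(z_\alpha/\sqrt n,f).
$$

### 2.2. Examples

Section 3 shows that this bound is attained. Hence, if $f\in\mathcal Q_\kappa$ and $|M_f(a)|\asymp a^\gamma$ as $a\to0$, the optimal length at $f$ is of order $n^{-1/(2+\gamma)}$.

**Example 1.** Let $f\in C^2(\Omega)$ be nondecreasing. Suppose that at every point $\nabla f\ne0$ and the Hessian is negative definite on the orthogonal complement of $\nabla f$. By compactness, $u=-e^{-\lambda f}$ is strongly concave for large $\lambda$. Since $f$ is a bi-Lipschitz transform of $u$, it lies in some $\mathcal Q_\kappa$. The set $M_f(a)$ has width of order $a$ along $\nabla f(0)$ and of order $\sqrt a$ in the orthogonal directions. Thus $\gamma=(d+1)/2$ and
$$
L^*_\alpha(f,\mathcal Q)\asymp n^{-2/(d+5)}.
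$$
This equals the rate for concave regression in dimension $d+1$.

**Example 2.** Let $f(x)=\operatorname{sign}(p\cdot x)|p\cdot x|^r$, where $p\ge0$, $p\ne0$ and $r>0$. Then $M_f(a)$ is a slab and $\gamma=1/r$. The optimal length has the univariate order $n^{-r/(2r+1)}$ in every dimension.

**Example 3.** For the Leontief function $f(x)=\min_ix_i$, we have $M_f(a)=[-a,a]^d$ when $a\le1$. The optimal length is of order $n^{-1/(d+2)}$.

**Example 4.** Let $P$ be positive, nondecreasing, quasi-concave and homogeneous of degree $r>0$ on $(0,\infty)^d$. It is classical that $P^{1/r}$ is concave. Hence $f(x)=P(x_0+x)$, with $x_0>\mathbf 1$, belongs to $\mathcal Q_\kappa$ for a $\kappa$ depending only on $r$. This covers Cobb–Douglas and CES functions with arbitrary returns to scale.

## 3. Confidence procedure

### 3.1. Construction

A *box* is a set $B=y+A\Omega\subset\Omega$, where $A$ is an invertible matrix. It is *centered* if $y=0$. Its *core* and its *corners* are
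$$
B^\circ=y+\tfrac12A\Omega,\qquad B^\sigma=y+A(\tfrac34\sigma+\tfrac14\Omega),\quad\sigma\in\{-1,1\}^d.
$$
Let $\frac12B^\circ$ be the core shrunk by one half toward the origin. This set and each corner have volume $4^{-d}|B|$. Define
$$
\mu(B)=\min_\sigma\bar f(B^\sigma),\qquad \nu(B)=\bar f(\tfrac12B^\circ).
$$

**Lemma 3.** *For every $f\in\mathcal Q$ and every box $B$, we have $f\ge\mu(B)$ on $B^\circ$, and $\nu(B)\ge\min\{f(0),\mu(B)\}$.*

A centered box therefore gives the lower bound $\mu(B)\le f(0)$. Any box gives the upper bound $f(0)\le\nu(B)$, provided that $\nu(B)<\mu(B)$. This proviso can be tested from the data.

The shape of the box has to be learned. Fix a maximal family $\mathcal B$ of centered boxes in which no two distinct members satisfy both $B\subset2B'$ and $B'\subset2B$.

**Lemma 4.** *(i) For every symmetric convex $N\subset\Omega$ with nonempty interior there is $B\in\mathcal B$ with $B\subset N\subset8dB$.*

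*(ii) For every centered box $B_0$ and $\lambda\ge1$, at most $C\lambda^{d^3}$ members $B$ of $\mathcal B$ satisfy $B\subset\lambda B_0$ and $|B|\ge|B_0|$.*

In particular, only finitely many members of $\mathcal B$ exceed any given positive volume.

We split the data in the usual way. Let $\widetilde W$ be an independent white noise. Then $Y'=Y+n^{-1/2}\widetilde W$ and $Y''=Y-n^{-1/2}\widetilde W$ are independent observations of $f$ with noise level $\varepsilon=\sqrt{2/n}$. Let $\mu',\nu'$ be obtained from $\mu,\nu$ by replacing $\bar f(S)$ with $\bar Y'(S)=Y'(S)/|S|$, and define $\mu'',\nu''$ likewise. For $\tau\ge2$ put
$$
e_\tau(B)=2^d\tau\varepsilon|B|^{-1/2}.
$$
This is $\tau$ times the standard deviation of each of the $2^d+1$ averages attached to $B$. For each $\tau$, an interval $[\ell_\tau,U_\tau]$ is built in three steps.

*Step 1: selection.* Call $B\in\mathcal B$ accepted if
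$$
\nu'(B)-\mu'(B)\le e_\tau(B). \tag{3}
$$
Let $\hat B=\hat A\Omega$ be an accepted box of largest volume, with ties broken by a fixed ordering. If no box is accepted, the interval is $\mathbb R$. A rule of this form, comparing the gap between two biased estimators with their standard deviation, is used to choose a univariate bandwidth in Cai, Low and Xia (2013); see also Lepski (1990).

*Step 2: lower limit.* We first align one edge of the box with $\mathbf 1$. Let $s=1/(4\|\hat A^{-1}\mathbf 1\|_\infty)$, and let $i$ index a coordinate of $\hat A^{-1}\mathbf 1$ of largest absolute value. Let $D$ have first column $D_1=s\mathbf 1$, and let $D_2,\dots,D_d$ be the columns of $\hat A/4$ other than the $i$th. Since $s\mathbf 1=\hat Av/4$ with $\|v\|_\infty=|v_i|=1$,
$$
D\Omega\subset\hat B^\circ,\qquad|D\Omega|=4^{-d}|\hat B|,\qquad s\le\tfrac14. \tag{4}
$$
Set $\ell_\tau=\mu''(D\Omega)-e_\tau(D\Omega)$.

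*Step 3: upper limit.* For $0<t\le1/(2s)$ and $0<\eta\le1/3$ define
$$
R(t,\eta)=\Big\{t(1+\eta\xi_1)s\mathbf 1+\eta\sum_{i\ge2}\xi_iD_i:\ \xi\in\Omega\Big\}.
$$
Every point of this set has the form
$$
(1-\eta)\,t's\mathbf 1+\eta w,\qquad t\le t'\le2t,\quad w\in D\Omega. \tag{5}
$$
So $R(t,\eta)$ lies in $\Omega$ and is a box with center $ts\mathbf 1$. For each $j\ge0$ with $2^{j+2}s\le1$, put
$$
\eta_j=\frac1{24(j+1)^2},\qquad R_j=R(2^{j+1},\eta_j),\qquad m_j=\sqrt{j+1}\;e_\tau(R_j).
$$
Let $U_\tau$ be the minimum of $\bar Y''([0,\frac14]^d)+2^d\tau\varepsilon$ and of the numbers $\nu''(R_j)+m_j$, over those $j$ for which
$$
\nu''(R_j)+m_j<\mu''(R_j)-m_j. \tag{6}
$$

Finally, let $\tau_0=\{2\log(2^{d+4}/\alpha)\}^{1/2}$ and $\tau_k=2^k\tau_0$, and define
$$
\mathrm{CI}_*=\bigcap_{k\ge0}[\ell_{\tau_k},U_{\tau_k}]. \tag{7}
$$
The terms with $k\ge1$ control the length on the rare event that the first interval is long. The construction does not involve $\kappa$.

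### 3.2. Analysis of the interval

The next proposition describes a single term of (7).

**Proposition 1.** *Let $\tau\ge2$.*

*(i) For every $f\in\mathcal Q$, $P_f(f(0)\notin[\ell_\tau,U_\tau])\le2^{d+3}e^{-\tau^2/2}$.*

*(ii) For every $f\in\mathcal Q_\kappa$, with probability at least $1-Ce^{-c\tau^2}$,*
$$
\ell_\tau\ge f(0)-C\rho(\tau\varepsilon,f)\qquad\text{and}\qquad U_\tau\le f(0)+C\rho(\tau\varepsilon,f).
$$

No logarithm of $n$ appears, although Step 1 searches over boxes of all shapes. The reason is that boxes far from the right shape have a large gap $\nu-\mu$, and this outweighs their number.

**Theorem 2.** *Let $d\ge1$, $n\ge1$ and $0<\alpha\le0.2$. The interval $\mathrm{CI}_*$ belongs to $\mathcal I_\alpha(\mathcal Q)$. For every $\kappa\ge1$ and every $f\in\mathcal Q_\kappa$,*
$$
E_f|\mathrm{CI}_*|\le C\rho(z_\alpha/\sqrt n,f)\le C'L^*_\alpha(f,\mathcal Q),
$$
*where $C$ and $C'$ depend only on $d$ and $\kappa$.*

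**Remark 1.** The randomization can be removed. Construct (7) at level $\alpha/2$, and replace each endpoint by its conditional median given $Y$. By Markov's inequality, this at most doubles the noncoverage probability. It also at most doubles the expected excess of each endpoint over $f(0)$, and these excesses are what the proof bounds.

## 4. Adaptation over the whole class

We now drop the assumption $f\in\mathcal Q_\kappa$. Since $\mathcal Q$ is a cone, a worst-case ratio over $\mathcal Q$ cannot depend on $n$. We therefore fix the scale and work with
$$
\mathcal Q^{\mathrm b}=\{f\in\mathcal Q:0\le f\le1\}.
$$

### 4.1. Upper bounds

The main tool is that polynomially many kernels suffice to have correlation bounded below with every bounded, nonnegative quasi-concave function of nonnegligible norm.

**Lemma 5.** *For $n\ge2$ there is a set $\mathcal K$ of at most $n^C$ nonnegative functions of unit $L_2$ norm with the following property. If $h:\Omega\to[0,1]$ is quasi-concave and $\|h\|_2\ge n^{-1/2}$, then some $k\in\mathcal K$ vanishes on $\{h=0\}$ and satisfies $\int kh\ge c\|h\|_2$.*

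Let $\lambda_n^2=2\log\{n(\#\mathcal K+1+\log_2n)\}$. For $p\ge0$, $p\ne0$, let $\mathcal K_p$ be the set of $k\in\mathcal K$ that vanish on $\{p\cdot x\ge0\}$. Define
$$
\hat\theta=\min_p\max_{k\in\mathcal K_p}\frac{\int k\,dY-\lambda_nn^{-1/2}}{\int k},\qquad
\hat U=\min_{0\le j\le\log_2n}\Big\{\bar Y([0,2^{-j}]^d)+\lambda_nn^{-1/2}2^{jd/2}\Big\}.
$$
Both are truncated to $[0,1]$, and an empty maximum is $0$.

**Theorem 3.** *There is $C_0=C_0(d)$ such that the following holds for all $n\ge2$ and $f\in\mathcal Q^{\mathrm b}$, with $\delta_n=C_0\sqrt{(\log n)/n}$.*

*(i) $E_f|\hat\theta-f(0)|\le C\,\omega(\delta_n,f,\mathcal Q^{\mathrm b})$.*

*(ii) The interval $[\hat\theta,\hat U]$ covers $f(0)$ with probability at least $1-1/n$, and its expected length is at most $Cn^{(d-1)/(2d)}\,\omega(\delta_n,f,\mathcal Q^{\mathrm b})$.*

### 4.2. Lower bounds

Both losses in Theorem 3 are necessary.

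**Theorem 4.** *Let $d\ge2$.*

*(i) If $0<\delta_n'=o(\sqrt{(\log n)/n})$, then*
$$
\inf_{\tilde\theta}\sup_{f\in\mathcal Q^{\mathrm b}}\frac{E_f|\tilde\theta-f(0)|}{\omega(\delta'_n,f,\mathcal Q)}\to\infty,
$$
*where the infimum is over all estimators.*

*(ii) Fix $0<\alpha\le0.2$ and $A\ge1$. For all large $n$ and every $\mathrm{CI}\in\mathcal I_\alpha(\mathcal Q^{\mathrm b})$, there is $f\in\mathcal Q^{\mathrm b}$ such that $E_f|\mathrm{CI}|\ge2/5$ and*
$$
L^*_\alpha(f,\mathcal Q)+\omega\Big(\frac{(\log n)^A}{\sqrt n},f,\mathcal Q\Big)\le C_{d,\alpha,A}\,n^{-(d-1)/(2d)}(\log n)^{6A+3}.
$$

Replacing $\mathcal Q$ by $\mathcal Q^{\mathrm b}$ only decreases the benchmarks, so these bounds match Theorem 3, up to logarithms in part (ii). Since $\mathcal I_\alpha(\mathcal Q)\subset\mathcal I_\alpha(\mathcal Q^{\mathrm b})$, part (ii) also shows that Theorem 2 cannot be extended to all of $\mathcal Q$.

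The functions in part (ii) have a large jump near the origin, preceded by many small steps. If the positions of the steps are known, they can be used to certify that the origin lies below the jump. If the positions are unknown, the function cannot be distinguished from one whose jump has reached the origin.

## 5. Discussion

### 5.1. Minimax results

For $1\le\beta\le2$ and $M>0$, let $\mathcal Q_\kappa(\beta,M)$ be the set of $f\in\mathcal Q_\kappa$ such that
$$
|f(x)-f(0)-p\cdot x|\le M|x|^\beta\quad\text{on }\Omega
$$
for some $p$ with $|p|\le M$. Here $|\cdot|$ is the Euclidean norm. For such $f$, the set $M_f(a)$ contains all $x\in\Omega$ with $|p\cdot x|\le a/2$ and $M|x|^\beta\le a/2$. Its volume is therefore at least of order $a^{1+(d-1)/\beta}$ as $a\to0$. This order is attained by the concave nondecreasing function $c(\sum_ix_i-c|x|^\beta)$, with $c$ small. Theorems 1 and 2 now give the following.

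**Corollary 1.** *For fixed $0<\alpha\le0.2$, $\kappa$, $\beta$ and $M$,*
$$
\sup_{f\in\mathcal Q_\kappa(\beta,M)}E_f|\mathrm{CI}_*|\ \asymp\ \inf_{\mathrm{CI}\in\mathcal I_\alpha(\mathcal Q)}\ \sup_{f\in\mathcal Q_\kappa(\beta,M)}E_f|\mathrm{CI}|\ \asymp\ n^{-\beta/(3\beta+d-1)}.
$$

### 5.2. Scope of the results

The results concern the white noise model and the center of the domain. We have not addressed efficient computation or the dependence of the constants on $d$. Theorem 3(ii) and Theorem 4(ii) determine the exponent of the cost relative to the modulus at level $\delta_n$, but not the logarithmic factor. Relative to $L^*_\alpha$ itself, we have proved only the lower bound.

## 6. Proofs

We use the bound $P(|Z|>x)\le e^{-x^2/2}$ for standard normal $Z$. Matrix norms are operator norms on $\ell_\infty^d$.

### 6.1. Proofs of Lemmas 1–4

*Lemma 1.* Let $g\in\mathcal F$ satisfy $\|g-f\|_2\le z_\alpha/\sqrt n$. The test that rejects $g$ when $g(0)\notin\mathrm{CI}$ has level $\alpha$. By the Neyman–Pearson lemma, its power at $f$ is at most $1/2$. So under $f$ the interval contains both $f(0)$ and $g(0)$ with probability at least $\frac12-\alpha$. ∎

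*Lemma 2.* Each half of an interval carries a fraction of its increment between $1/(1+\kappa)$ and $\kappa/(1+\kappa)$. A dyadic subinterval of $J$ of generation $m$ therefore carries a fraction between the $m$th powers of these numbers. The interval $I$ contains a dyadic subinterval of length at least $|I|/4$, and is covered by at most two of length at most $2|I|$. ∎

*Lemma 3.* Choose $x^\sigma\in B^\sigma$ with $f(x^\sigma)\ge\mu(B)$, and let $x\in B^\circ$. The vector $A^{-1}(x^\sigma-x)$ lies in the closed orthant with signs $\sigma$. Hence no linear form is positive at all the points $x^\sigma-x$, and $x$ is in the convex hull of the $x^\sigma$. Quasi-concavity gives $f(x)\ge\mu(B)$. It also gives $f(x/2)\ge\min\{f(0),\mu(B)\}$, which we average over $x\in B^\circ$. ∎

*Lemma 4.* By John's theorem there is a centered ellipsoid $E$ with $E\subset\overline N\subset\sqrt dE$. Choose a centered box $B'$ with $B'\subset E/4\subset\sqrt dB'$. By maximality, some $B\in\mathcal B$ satisfies $B\subset2B'$ and $B'\subset2B$. This proves (i).

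For (ii), write $B_0=A_0\Omega$ and $B=A_0G\Omega$. Then $\|G\|\le\lambda$ and $|\det G|\ge1$, so $\|G^{-1}\|\le C\lambda^{d-1}$. If two such matrices are within $\lambda^{1-d}/C$ of each other, each of the two boxes lies in twice the other. The matrices of distinct members of $\mathcal B$ are thus $\lambda^{1-d}/C$-separated in a ball of radius $\lambda$ in $\mathbb R^{d\times d}$. There are at most $(C\lambda^d)^{d^2}$ of them. ∎

### 6.2. Proof of Lemma 5

The sets $K_j=\{h\ge2^{-j}\}$, $j\ge0$, are convex and increasing, and
$$
\|h\|_2^2\le4\sum_{j\ge0}4^{-j}|K_j|.
$$
Fix $J\le C\log n$, independently of $h$, so that the terms with $j>J$ contribute at most $1/(4n)$ to the right side. The terms with $|K_j|<1/(32n)$ also contribute at most $1/(4n)$. The remaining indices form an interval $j_0\le j\le J$, and
$$
\sum_{j=j_0}^J4^{-j}|K_j|\ge\|h\|_2^2/8. \tag{8}
$$

We construct parallelepipeds $S_j\subset K_j\subset P_j$ for $j=J,J-1,\dots,j_0$, starting from $P_{J+1}=\Omega$. Each $P_j$ will be the dilate of $S_j$ about its center by a fixed constant.

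Suppose that $P_{j+1}\supset K_j$ is given. Let $r_j\ge0$ be the integer with
$$
2^{-r_j-1}<|K_j|/|P_{j+1}|\le2^{-r_j}.
$$
Use affine coordinates in which $P_{j+1}=\Omega$. John's theorem gives $y$ and $A$ with $y+2A\Omega\subset K_j\subset y+CA\Omega$. Then $\|A\|\le1$ and $|\det A|\ge c2^{-r_j}$, so $\|A^{-1}\|\le C2^{r_j}$. Round the entries of $y$ and $A$ to multiples of $c2^{-r_j}$, with $c$ small. The results $y',A'$ satisfy
$$
\|A^{-1}(y'-y)\|_\infty\le\tfrac12,\qquad\|A^{-1}(A'-A)\|\le\tfrac12.
$$
Hence $S_j=y'+A'\Omega$ lies in $K_j$, and a fixed dilate $P_j$ of it contains $K_j$. Given $P_{j+1}$ and $r_j$, there are at most $(C2^{r_j})^{d(d+1)}$ possibilities for $(y',A')$.

Since $|P_j|\le C|K_j|$, the volume ratios telescope:
$$
\prod_{j=j_0}^J2^{r_j}\le\prod_{j=j_0}^J\frac{|P_{j+1}|}{|K_j|}\le C^J\frac{|\Omega|}{|K_{j_0}|}\le n^C.
$$
So $\sum_jr_j\le R$, where $R=C\log n$. There are at most $(J+1)2^{J+1+R}$ choices of $j_0$ and $(r_j)$. For each of them there are at most $(C^{J+1}2^R)^{d(d+1)}$ sequences $(S_j)$. The total is at most $n^C$.

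Put $k_0=\sum_{j=j_0}^J2^{-j}1_{S_j}$. Then $0\le k_0\le2h$. By (8),
$$
\int k_0h\ge\sum_{j=j_0}^J4^{-j}|S_j|\ge c\|h\|_2^2.
$$
Let $\mathcal K$ consist of all the functions $k_0/\|k_0\|_2$ that arise in this way. ∎

### 6.3. Proof of Theorem 1

We begin with notation that is also used in Section 6.4. Write $f=\varphi\circ u$. After subtracting constants, we may assume $u(0)=0$ and $\varphi(0)=f(0)=0$. For $b>0$ put
$$
\psi(b)=-\varphi(-b),\qquad N(b)=\{x\in\Omega:u(x)\ge-b,\ u(-x)\ge-b\}=M_f(\psi(b)).
$$
Each $N(b)$ is a symmetric convex neighborhood of $0$. Concavity gives
$$
|u|\le b\ \text{ on }N(b),\qquad N(\lambda b)\subset\lambda N(b)\quad(\lambda\ge1). \tag{9}
$$
By (9) and Lemma 2, $\psi(b)^2|N(b)|$ increases continuously from $0$ to $\infty$. Given $\delta$, let $b$ solve
$$
\psi(b)^2|N(b)|=\delta^2,\qquad\text{so that}\qquad\rho:=\rho(\delta,f)=\psi(b). \tag{10}
$$

For $p\ge0$ and $t\in\mathbb R$, let $f^{p,t}$ equal $\min(f,t)$ on $\{p\cdot x\le0\}$, and $f$ elsewhere. Its upper level sets are those of $f$ up to level $t$. Above that level they are intersected with $\{p\cdot x>0\}$. Hence $f^{p,t}\in\mathcal Q$ for every $f\in\mathcal Q$. We shall find $p$ for which $f^{p,-\rho}$ is close to $f$.

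Let $h=(2+u/b)_+^{2q}$ on $\Omega$, and $h=0$ elsewhere. This function is bounded, log-concave and positive near $0$. When $u(x)>-b$, Lemma 2 applied to $[-b,0]\subset[-b,u(x)_+]$ gives $f(x)+\rho\le C\rho(1+u(x)_+/b)^q$. Therefore
$$
(f+\rho)_+^2\le C\rho^2h\quad\text{on }\Omega. \tag{11}
$$

The function $Z(p)=\int h(x)e^{-p\cdot x}\,dx$ tends to infinity with $|p|$, so it has a minimizer $p$. The log-concave density $\pi(x)=h(x)e^{-p\cdot x}/Z(p)$ then has mean zero. Moreover $p\ge0$. Indeed, if $p_i<0$, then $\pi$ would be nondecreasing in $x_i$ on $\Omega$, and strictly increasing where positive, so its $i$th mean would be positive.

An isotropic log-concave density on $\mathbb R^d$ is bounded below, on the ball of radius $1/9$ about the origin, by a positive constant depending only on $d$ [Lovász and Vempala (2007), Theorem 5.14]. By linear invariance, $\int\sqrt{\pi(x)\pi(-x)}\,dx\ge c$. Since $u(x)+u(-x)\le0$, we have $\sqrt{h(x)h(-x)}\le4^q1_{N(2b)}(x)$. Hence
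$$
\int_{p\cdot x\le0}h\le Z(p)\le C\int\sqrt{h(x)h(-x)}\,dx\le C|N(b)|.
$$
With (10) and (11), this gives $\|f^{p,-\rho}-f\|_2\le C\delta$, while $f^{p,-\rho}(0)=-\rho$. Thus $\omega(C\delta,f,\mathcal Q)\ge\rho(\delta,f)$ for every $\delta$. The theorem follows from (2) and Lemma 1. ∎

### 6.4. Proof of Proposition 1

*Coverage.* Condition on $Y'$, and suppose that $\hat B$ exists. Let $G$ be the event that every average of $Y''$ used in Steps 2 and 3 differs from its mean by at most its margin. The margins are $e_\tau(D\Omega)$ for the corners of $D\Omega$, $2^d\tau\varepsilon$ for $[0,\frac14]^d$, and $m_j$ for the sets attached to $R_j$. Then
$$
P(G^c\mid Y')\le(2^d+1)\Big(e^{-\tau^2/2}+\sum_{j\ge0}e^{-(j+1)\tau^2/2}\Big)\le2^{d+3}e^{-\tau^2/2}.
$$
On $G$, Lemma 3 gives $\ell_\tau\le\mu(D\Omega)\le f(0)$. If (6) holds on $G$, then $\nu(R_j)<\mu(R_j)$, and Lemma 3 gives $f(0)\le\nu(R_j)\le\nu''(R_j)+m_j$. Finally, $f(0)\le\bar f([0,\frac14]^d)$ by monotonicity. This proves (i).

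*The selected box.* For (ii), use the notation of Section 6.3 with $\delta=\tau\varepsilon$. The normalization $f(0)=0$ is harmless, because adding a constant to $f$ shifts both limits by that constant.

By Lemma 2 there is $c_0\in(0,1)$ with $\varphi[-c_0b,c_0b]\le\rho/2$. Lemma 4 gives $B_0\in\mathcal B$ with $B_0\subset N(c_0b)\subset8dB_0$. By (9) and (10),
$$
N(b)\subset CB_0,\qquad\rho\le e_\tau(B_0)\le C\rho,\qquad\nu(B_0)-\mu(B_0)\le\rho/2.
$$
So $B_0$ is accepted unless one of its averages has an error above $e_\tau(B_0)/4$. This has probability at most $Ce^{-\tau^2/32}$.

For $B\in\mathcal B$ let $H=H(B)=\max_{B^\circ}(-u)$. Lemma 3 gives $\mu(B)\le\varphi(-H)$. Concavity gives $u\ge-H/2$ on $\frac12B^\circ$. Hence, if $H>0$,
$$
\nu(B)-\mu(B)\ge\varphi[-H,-H/2]\ge\psi(H)/(1+\kappa).
$$
Consider the boxes with $|B|\ge|B_0|$ and $2^kb<H(B)\le2^{k+1}b$, where $k\ge0$. They lie in $2N(2^{k+1}b)\subset C2^kB_0$, so by Lemma 4 there are at most $C2^{kd^3}$ of them. By Lemma 2, each satisfies
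$$
\nu(B)-\mu(B)\ge c2^{k/q}\rho\ge c_12^{k/q}e_\tau(B).
$$
Fix $k_0\ge0$ with $c_12^{k_0/q}\ge2$. The probability that any such box with $k\ge k_0$ satisfies (3) is at most
$$
\sum_{k\ge k_0}C2^{kd^3}\exp(-c4^{k/q}\tau^2)\le Ce^{-c\tau^2}.
$$

Put $b_1=2^{k_0}b$. With probability at least $1-Ce^{-c\tau^2}$, the box $\hat B$ therefore exists, $|\hat B|\ge|B_0|$ and $H(\hat B)\le b_1$. By (4) and (9), this implies
$$
|u|\le b_1\ \text{ on }D\Omega,\qquad e_\tau(D\Omega)\le C\rho. \tag{12}
$$
Assume (12) and $G$ from now on. Then $\ell_\tau\ge-\psi(b_1)-2e_\tau(D\Omega)\ge-C\rho$.

*The upper limit.* Let $\gamma(t)=u(ts\mathbf 1)$ for $0\le t\le1/s$. This function is concave and nondecreasing, with $\gamma(0)=0$ and $\gamma(1)\le b_1$. By (5) and (12), $u\ge(1-\eta)\gamma(t)-\eta b_1$ on $R(t,\eta)$. Reflection through the center of this box, together with concavity, gives the corresponding upper bound. Thus
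$$
|u(x)-\gamma(t)|\le\eta\{\gamma(t)+b_1\},\qquad x\in R(t,\eta). \tag{13}
$$

Let $K\ge1$ be a constant to be chosen. Suppose first that some index $j$ of Step 3 satisfies
$$
\gamma(2^{j+1})-\gamma(2^j)\ge Kb_1/(j+1)^2, \tag{14}
$$
and take the least such $j$. Summing the earlier increments gives $\gamma(2^j)\le3Kb_1$. Concavity then gives $\gamma(2^{j+1})\le6Kb_1$.

Apply (13) on $R_j$ and on $\frac12R_j^\circ\subset R(2^j,\eta_j)$. The two error terms add up to at most $11Kb_1\eta_j$, which is less than half the right side of (14). So there is an interval $I\subset[0,6Kb_1]$, of length at least $Kb_1/\{2(j+1)^2\}$, such that $u\le\min I$ on $\frac12R_j^\circ$ and $u\ge\max I$ on $R_j$. By Lemma 2,
$$
\mu(R_j)-\nu(R_j)\ge\varphi[I]\ge c(j+1)^{-2q}\varphi[0,6Kb_1]\ge c(j+1)^{-2q}K^{1/q}\rho,
$$
with $c$ independent of $K$. On the other hand, $|R_j|=2^{j+1}\eta_j^d|D\Omega|$, so
$$
m_j\le C(j+1)^{d+1/2}2^{-j/2}\rho.
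$$
We can therefore fix $K=K(d,\kappa)$ so that $\mu(R_j)-\nu(R_j)>4m_j$, whatever the value of $j$. Then (6) holds on $G$, and
$$
U_\tau\le\nu(R_j)+2m_j\le\varphi(6Kb_1)+C\rho\le C\rho.
$$

Suppose finally that no index satisfies (14), and let $J$ be the largest index of Step 3. Then $\gamma(2^{J+1})\le3Kb_1$ and $2^{J+1}s>1/4$. By monotonicity, $f\le\varphi(3Kb_1)\le C\rho$ on $[0,\frac14]^d$. Since $\tau\varepsilon\le C\rho$ by (2), we again have $U_\tau\le C\rho$. ∎

### 6.5. Proof of Theorem 2

By Proposition 1(i), the noncoverage probability is at most
$$
2^{d+3}\sum_{k\ge0}e^{-4^k\tau_0^2/2}\le2^{d+4}e^{-\tau_0^2/2}=\alpha.
$$
Let $\rho_0=\rho(\tau_0\varepsilon,f)$, and let $X$ be the larger of $(\inf_kU_{\tau_k}-f(0))_+$ and $(f(0)-\sup_k\ell_{\tau_k})_+$. Proposition 1(ii) and (2) give
$$
P_f(X>C2^k\rho_0)\le Ce^{-c4^k},\qquad k\ge0.
$$
Hence $E_f|\mathrm{CI}_*|\le2E_fX\le C\rho_0$. For $\alpha\le0.2$ we have $\tau_0\le Cz_\alpha$, so $\rho_0\le C\rho(z_\alpha/\sqrt n,f)$ by (2). Theorem 1 gives the remaining inequality. ∎

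### 6.6. Proof of Theorem 3

Write $\theta=f(0)$ and $w=\omega(\delta_n,f,\mathcal Q^{\mathrm b})$. For $a=\min(\frac12,2^{-d/2}\delta_n)$, one of the functions $\min(f+a,1)$ and $\max(f-a,0)$ changes the value at $0$ by $a$. Since $\delta_n\le C_0$, this shows that $c\delta_n\le w\le1$.

Let $G$ be the event that $|\int k\,dW|\le\lambda_n$ for all $k\in\mathcal K$ and for the $L_2$-normalized indicators of the cubes used in $\hat U$. Then $P(G^c)\le1/n\le Cw$. Since both limits lie in $[0,1]$, it suffices to prove the bounds on $G$. Note that $\lambda_n\le C\sqrt{\log n}$.

*The estimator.* The set $\{f>\theta\}+[0,\infty)^d$ is convex and does not contain $0$. Separating it from $0$ gives $p\ge0$, $p\ne0$, such that $f\le\theta$ on $\{p\cdot x<0\}$. If the set is empty, any such $p$ will do. Hence $\hat\theta\le\theta$ on $G$.

Now let $0\le t<\theta-w$, and take any $p\ge0$, $p\ne0$. The function $f^{p,t}$ of Section 6.3 belongs to $\mathcal Q^{\mathrm b}$ and equals $t$ at $0$. Its distance from $f$ must therefore exceed $\delta_n$. That distance is the norm of the quasi-concave function
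$$
h=(f-t)_+1_{\{p\cdot x<0\}}.
$$
For $C_0$ large, Lemma 5 provides $k\in\mathcal K_p$ with
$$
\int k(f-t)=\int kh\ge c\delta_n\ge2\lambda_nn^{-1/2}.
$$
On $G$, the term for this $k$ in the definition of $\hat\theta$ is at least $t$. Since $p$ and $t$ were arbitrary and $\hat\theta\ge0$, we obtain $\theta-w\le\hat\theta\le\theta$. This proves (i).

*The upper limit.* On $G$, for each dyadic $r\in[1/n,1]$,
$$
\theta\le\hat U\le f(r\mathbf 1)+\delta_nr^{-d/2}.
$$
Take the largest dyadic $r\le1$ with $d2^{d+1}w^2r\le\delta_n^2$. Then $r\ge c\delta_n^2/w^2$, and $r\ge1/n$ if $C_0$ is large. We claim that $f(r\mathbf 1)<\theta+2w$.

Suppose not. Let $F$ be $f$ truncated to $[\theta,\theta+2w]$, and let $x^r=(x+r\mathbf 1)\wedge\mathbf 1$. Define $g(x)=\max\{f(x),F(x^r)\}$ where $f(x)\ge\theta$, and $g(x)=f(x)$ elsewhere. For $t\in(\theta,\theta+2w]$,
$$
\{g\ge t\}=\{f\ge\theta\}\cap\big(\{f\ge t\}+[0,\infty)^d-r\mathbf 1\big).
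$$
The other upper level sets are those of $f$. So $g\in\mathcal Q^{\mathrm b}$ and $g(0)=\theta+2w$.

We also have $0\le g(x)-f(x)\le F(x^r)-F(x)\le2w$. Shifting one coordinate at a time gives
$$
\int_\Omega\{F(x^r)-F(x)\}\,dx\le d2^{d-1}r\cdot2w.
$$
Hence $\|g-f\|_2^2\le d2^{d+1}w^2r\le\delta_n^2$. This contradicts the definition of $w$ and proves the claim.

It follows that, on $G$,
$$
\hat U-\hat\theta\le\min\{1,\ Cw(w/\delta_n)^{d-1}\}\le Cw\,\delta_n^{-(d-1)/d}.
$$
For the last inequality, use the second term of the minimum when $w\le\delta_n^{(d-1)/d}$, and the first otherwise. Since $\delta_n\ge n^{-1/2}$, this proves (ii). ∎

### 6.7. Proof of Theorem 4

We first give a condition under which both benchmarks are small. Let $x^0=(\frac12,-\frac12,0,\dots,0)$, $S=x^0+\frac18\Omega$ and $S^+=x^0+[\frac18,\frac14]^d$.

**Lemma 6.** *Let $f\in\mathcal Q^{\mathrm b}$ satisfy $f(0)=0$ and $f\le t$ on $S^+$. Suppose that*
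$$
\Delta^2=\int_S\{f(x)-f(x/2)\}_+^2\,dx>0.
$$
*Then $\omega(\delta,f,\mathcal Q)\le t+C\delta$ for $\delta\le c\Delta$, and*
$$
L^*_\alpha(f,\mathcal Q)\le t+C_{d,\alpha}\big(n^{-1/2}+e^{-cn\Delta^2}\big).
$$

*Proof.* The linear functional
$$
T(g)=\Delta^{-1}\int_S\{f(x)-f(x/2)\}_+\{g(x)-g(x/2)\}\,dx
$$
has norm at most $1+2^{d/2}$, and $T(f)=\Delta$. Let $g\in\mathcal Q$. By monotonicity, $g\le\bar g(S^+)$ on $S$. If $g(0)>\bar g(S^+)$, quasi-concavity then gives $g(x/2)\ge g(x)$ on $S$. Therefore
$$
T(g)>0\quad\Longrightarrow\quad g(0)\le\bar g(S^+). \tag{15}
$$
In addition, $\bar g([-1,0]^d)\le g(0)\le\bar g([0,1]^d)$. Since $f=0$ on $[-1,0]^d$, the bound on the modulus follows from the Cauchy–Schwarz inequality.

For the second bound, test the hypothesis $T(g)\le0$ by the one-sided Gaussian test. Take as lower limit the Gaussian lower confidence limit for $\bar g([-1,0]^d)$. Take as upper limit the Gaussian upper confidence limit for $\bar g(S^+)$ if the test rejects, and that for $\bar g([0,1]^d)$ otherwise. Use level $\alpha/4$ for all four procedures. By (15), this interval is honest over $\mathcal Q$. Under $f$, the test fails to reject with probability at most $C_{d,\alpha}e^{-cn\Delta^2}$. Since $f\le1$, the expected length satisfies the stated bound. ∎

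In the rest of the proof, $y=\sum_ix_i$, $v=x_1-x_2$, and $n$ is large.

*Part (i).* Let $w=(c_1(\log n)/n)^{1/d}$ and $t=w^{(d-1)/2}$. Consider the following two members of $\mathcal Q^{\mathrm b}$:
$$
f=t1_{\{y\ge w\}}+(1-t)1_{\{x\ge-w\mathbf 1,\ y\ge w\}},\qquad
g=t1_{\{y\ge-dw\}}+(1-t)1_{\{x\ge-w\mathbf 1\}}.
$$
We have $f(0)=0$ and $g(0)=1$. For small $c_1$,
$$
n\|f-g\|_2^2\le Cn(t^2w+w^d)\le\tfrac1{10}\log n.
$$
Lemma 6 applies to $f$ with $\Delta^2\ge ct^2w=cw^d$. Since $\delta'_n=o(w^{d/2})$, it gives
$$
\omega(\delta_n',f,\mathcal Q)\le Ct\le C\{(\log n)/n\}^{1/4}.
$$
As $g=1$ on $[-w,w]^d$, averaging over $[-w,0]^d$ and $[0,w]^d$ gives $\omega(\delta'_n,g,\mathcal Q)\le\delta_n'w^{-d/2}\to0$.

Suppose that some estimator $\tilde\theta$ keeps the ratio in (i) bounded along a subsequence. Then $P_f(\tilde\theta>\frac12)=O(t)$ along it. We change measure as in Brown and Low (1996). The Cauchy–Schwarz inequality gives
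$$
P_g(\tilde\theta>\tfrac12)^2\le e^{n\|f-g\|_2^2}P_f(\tilde\theta>\tfrac12)\to0.
$$
So $E_g|\tilde\theta-1|\ge\frac12-o(1)$, and the ratio at $g$ is unbounded. This is a contradiction.

*Part (ii).* Set
$$
m=\lceil(\log n)^{2A+1}\rceil,\qquad k=m^5,\qquad\Lambda=m^{25/4},\qquad w=\frac{n^{-1/d}}{20},\qquad t=\frac{m^3}{\sqrt{nw}}.
$$
Then $nt^2w=m^6$, and both $t$ and $\Lambda w$ tend to $0$. For $a\ge0$ and $0\le r\le1$ let
$$
V(a,r)=\{x\in\Omega:y\ge a+r\Lambda w|v|\}.
$$
These sets are convex and upward closed in $\Omega$, and they decrease in $a$ and $r$. Let $\xi_1,\dots,\xi_k$ be independent, with $\xi_j$ uniform on $[(j-1)/k,j/k]$. Define
$$
g_a=t\int_0^11_{V(a,r)}\,dr+(1-t)1_{V(a,1)\cap[0,1]^d},\qquad
f_\xi=\frac tk\sum_{j=1}^k1_{V(w,\xi_j)}+(1-t)1_{V(w,1)\cap[0,1]^d}.
$$
All these functions belong to $\mathcal Q^{\mathrm b}$. We have $g_0(0)=1$, $f_\xi(0)=0$ and $E_\xi f_\xi=g_w$.

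We first bound the benchmarks at $f_\xi$. The last term of $f_\xi$ vanishes on $S$, $S/2$ and $S^+$. For $x\in S$,
$$
f_\xi(x)-f_\xi(x/2)=\frac tk\sum_{j=1}^k1\{w\le y-\xi_j\Lambda w|v|<2w\}.
$$
Each of these $k$ slabs meets $S$ in volume at least $cw$, because $y=0$ at the center of $S$ and $\Lambda w\to0$. Hence $\Delta^2\ge ct^2w/k=cm/n$. By Lemma 6, for every $\xi$,
$$
L^*_\alpha(f_\xi,\mathcal Q)+\omega\big((\log n)^An^{-1/2},f_\xi,\mathcal Q\big)\le C_{d,\alpha}\,t. \tag{16}
$$
The right side has the order stated in the theorem.

Next we compare $g_0$ with $g_w$. On $[0,1]^d$ we have $|v|\le y$, so their last terms differ only within $[0,2w]^d$. Their first terms differ only where $0\le y\le w(1+\Lambda|v|)$, and there by at most $t\min\{1,(\Lambda|v|)^{-1}\}$. Thus
$$
\begin{aligned}
n\|g_0-g_w\|_2^2&\le2n(2w)^d+Cnt^2w\int_0^2\min\{1,(\Lambda v)^{-2}\}(1+\Lambda v)\,dv\\
&\le0.02+Cm^6\frac{\log\Lambda}{\Lambda}=0.02+o(1).
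\end{aligned}
$$
The total variation distance between $P_{g_0}$ and $P_{g_w}$ is at most $\frac12\sqrt n\|g_0-g_w\|_2$, which is below $1/10$ for large $n$.

Finally we compare $P_{g_w}$ with the mixture $\bar P=E_\xi P_{f_\xi}$, using the second moment method of Ingster and Suslina (2003). Write $f_\xi-g_w=\sum_jZ_j$, where
$$
Z_j=\frac tk\big(1_{V(w,\xi_j)}-E1_{V(w,\xi_j)}\big).
$$
The function $Z_j$ is centered and bounded by $t/k$. It vanishes outside $V(w,\frac{j-1}k)\setminus V(w,\frac jk)$, and these sets are disjoint and have volume at most $C\Lambda w/k$.

Let $Z'_j$ be independent copies of the $Z_j$. The variables $n\int Z_jZ_j'$ are independent, centered and bounded by $Cm^6\Lambda/k^3$. Hoeffding's lemma gives
$$
1+\chi^2(\bar P,P_{g_w})=E\exp\Big(n\sum_{j=1}^k\int Z_jZ_j'\Big)\le\exp\Big(\frac{Cm^{12}\Lambda^2}{k^5}\Big)=\exp(Cm^{-1/2})\to1.
$$
So $\bar P$ is within total variation distance $1/5$ of $P_{g_0}$ for large $n$.

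If $\mathrm{CI}\in\mathcal I_\alpha(\mathcal Q^{\mathrm b})$, it follows that $\bar P(1\in\mathrm{CI})\ge3/5$, while $\bar P(0\in\mathrm{CI})\ge4/5$. Hence $E_{f_\xi}|\mathrm{CI}|\ge2/5$ for some $\xi$. Together with (16), this proves (ii). ∎
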